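# Finite atomic decompositions from Young's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meda, Sjögren and Vallarino proved that the finite and infinite atomic norms of $H^1(\mathbb R^n)$ are equivalent on finite combinations of $(1,q)$-atoms, $1<q<\infty$, and of continuous $(1,\infty)$-atoms. Hence a linear operator that is uniformly bounded on such atoms extends boundedly to $H^1$. We give a one-page proof that treats both cases at once and shows that the two norms are equal. It uses no maximal function, covering lemma or duality. The same method applies to $H^p$ for $p<1$ and to spaces of homogeneous type.

## 1. Introduction

### The theorem

Fix $1<q\le\infty$ and let $1/q+1/q'=1$. An *atom* is a function $a$ supported in a ball $B\subset\mathbb R^n$ such that
$$
\int a=0,\qquad \|a\|_q\le |B|^{-1/q'}.
$$
In particular $\|a\|_1\le1$. We call the radius of $B$ the *radius* of $a$.

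The Hardy space $H^1$ consists of the $L^1$-convergent sums $f=\sum_j\lambda_ja_j$, where the $a_j$ are atoms and $\sum_j|\lambda_j|<\infty$. Its norm $\|f\|_{\rm at}$ is the infimum of $\sum_j|\lambda_j|$ over all such representations. Different values of $q$ give the same space with equivalent norms [CW]. As in [MSV], this classical fact is what allows one to speak of "the" $H^1$ norm.

Let $F$ be the space of compactly supported functions in $L^q$ with integral zero, **required to be continuous if $q=\infty$**. Each element of $F$ is a multiple of an atom. For $f\in F$ put
$$
\|f\|_{\rm fin}=\inf\Big\{\sum_{j=1}^N|\lambda_j| :\ f=\sum_{j=1}^N\lambda_ja_j,\ \ N<\infty,\ \ a_j\in F\text{ atoms}\Big\}.
$$
This is a norm on $F$, and clearly $\|f\|_{\rm at}\le\|f\|_{\rm fin}$.

**Theorem 1.** *For $1<q\le\infty$ and every $f\in F$, we have $\|f\|_{\rm fin}=\|f\|_{\rm at}$.*

**Corollary 2.** *Let $Y$ be a Banach space and let $T:F\to Y$ be linear, with*
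$$
A=\sup\{\|Ta\|_Y: a\in F\text{ is an atom}\}<\infty .
$$
*Then $T$ has a unique bounded linear extension from $(H^1,\|\cdot\|_{\rm at})$ to $Y$, and this extension has norm $A$.*

With unspecified constants, these are the main results of Meda, Sjögren and Vallarino [MSV, Theorem 3.1, Remark 3.2 and Corollary 3.4]. For $q=\infty$, their Theorem 3.1 allows discontinuous atoms in the finite decompositions of a continuous function. That norm lies between our two norms, so Theorem 1 covers it too. The continuity of $f$ cannot be dropped, by an example of Meyer [MTW]. Bownik [B] showed that the corollary also fails for general $(1,\infty)$-atoms.

### Previous proofs

- The proof in [MSV] uses the grand maximal characterisation of $H^1$, Whitney decompositions of the level sets of the maximal function, and the internal structure of the resulting atomic decomposition. The continuous case needs a further argument. Grafakos, Liu and Yang [GLY] extended this method to RD-spaces.
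- Yang and Zhou [YZ] independently obtained the extension theorem for $q=2$, on $H^p$ for all $0<p\le1$.
- Ricci and Verdera [RV] used Gelfand theory to describe the dual of the space of finite combinations of $(p,\infty)$-atoms. They observed that a variant of their argument reproves the norm equivalence for $q<\infty$.
- The simplest earlier proof of both cases that I know is due to Mauceri and Meda [MM], and it works on locally compact spaces of homogeneous type. They represent a functional that is bounded on continuous atoms by a Radon measure of bounded mean oscillation. They show that this measure is absolutely continuous, using the Lebesgue decomposition and a covering lemma. They conclude by $H^1$–$BMO$ duality and the Hahn–Banach theorem. For $q<\infty$ the step involving measures is unnecessary, and the argument is close to that of [MSV, Section 4].

### What is new

The contribution is the proof. It converts an *arbitrary* atomic series for $f$ into a finite decomposition, using only Young's inequality and the elementary properties of convolution and mollifiers.

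The proof rests on one estimate, $\|u*a\|_{\rm fin}\le\|u\|_1$ for an atom $a$. We convolve the atomic series with a kernel $\psi$ of integral zero. Such a kernel is itself a multiple of an atom, so it can play either role in the estimate. On the first $N$ terms of the series, $\psi$ is the $L^1$ function. On the tail, $\psi$ is the atom, and so the tail only has to be small in $L^1$.

The constant $1$ is a by-product. It is not stated in [MSV] or [MM], although for $q<\infty$ it can be deduced by applying their norm equivalence to the tails of an atomic series.

The ingredients are classical. Approximate identities of integral zero, and convolution inequalities for translation-invariant norms, are familiar from Wiener's Tauberian theory and from Segal algebras; see [R]. The device of absorbing a small error into one extra atom already appears in [MSV].

Section 2 contains the entire proof of Theorem 1 and Corollary 2. Sections 3 and 4 are not needed for it. They show that the method also gives the supplementary results of [MSV] for $p<1$ and for spaces of homogeneous type.

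## 2. The proof

If $g\in F$ is supported in a ball $B$, then writing $g$ as a multiple of a single atom gives
$$
\|g\|_{\rm fin}\le |B|^{1/q'}\|g\|_q\le |B|\,\|g\|_\infty. \tag{1}
$$

**Lemma 3.** *If $u\in L^1$ has compact support and $a$ is an atom, then $u*a\in F$ and $\|u*a\|_{\rm fin}\le\|u\|_1$.*

*Proof.* Let $a$ have radius $r$, and let $\delta>0$. Cut $u$ along a fine grid into finitely many pieces $u_i$, each supported in a ball of radius $\delta r$, so that $\sum_i\|u_i\|_1=\|u\|_1$.

The function $u_i*a$ has integral zero, is supported in a ball of radius $(1+\delta)r$, and satisfies $\|u_i*a\|_q\le\|u_i\|_1\|a\|_q$. If $q=\infty$ it is continuous, being the convolution of an $L^1$ function with an $L^\infty$ function. So $u_i*a\in F$, and (1) gives
$$
\|u_i*a\|_{\rm fin}\le(1+\delta)^{n/q'}\|u_i\|_1 .
$$
Sum over $i$ and let $\delta\to0$. ∎

Fix a smooth $\varphi\ge0$ supported in the unit ball, with $\int\varphi=1$, and put $\varphi_t(x)=t^{-n}\varphi(x/t)$.

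**Lemma 4.**

(a) *If $f\in F$, then $\|f-\varphi_t*f\|_{\rm fin}\to0$ as $t\to0$.*

(b) *If $g$ is a multiple of an atom, then $\|\varphi_t*g\|_{\rm fin}\to0$ as $t\to\infty$.*

*Proof.* (a) For $t\le 1$ the functions $f-\varphi_t*f\in F$ are supported in a fixed ball, and they tend to $0$ in $L^q$. (For $q=\infty$, this is where the continuity of $f$ is needed.) Apply (1).

(b) Since $\int g=0$,
$$
|\varphi_t*g(x)|=\Big|\int\big(\varphi_t(x-y)-\varphi_t(x)\big)g(y)\,dy\Big|
\le t^{-n-1}\|\nabla\varphi\|_\infty\int|y|\,|g(y)|\,dy .
$$
For large $t$, the function $\varphi_t*g$ is supported in $B(0,2t)$. So (1) gives $\|\varphi_t*g\|_{\rm fin}=O(1/t)$. ∎

**Proof of Theorem 1.** Let $f\in F$, and let $f=\sum_j\lambda_ja_j$ be any atomic decomposition. Each remainder
$$
r_N=f-\sum_{j\le N}\lambda_ja_j
$$
has compact support, and $\|r_N\|_1\to0$.

Put $\psi_k=\varphi_{1/k}-\varphi_k$. This function belongs to $F$, so it equals $c_k$ times an atom for some $c_k>0$. By Lemma 3, with $r_N$ as the $L^1$ function,
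$$
\|\psi_k*r_N\|_{\rm fin}\le c_k\|r_N\|_1\longrightarrow0\qquad(N\to\infty,\ k\text{ fixed}).
$$
Since $\psi_k*f=\sum_{j\le N}\lambda_j\,\psi_k*a_j+\psi_k*r_N$, it follows that
$$
\|\psi_k*f\|_{\rm fin}\le\sum_j|\lambda_j|\,\|\psi_k*a_j\|_{\rm fin}
\le\sum_j|\lambda_j|\,\big(1+\|\varphi_k*a_j\|_{\rm fin}\big). \tag{2}
$$
The last step is Lemma 3 applied to $\varphi_{1/k}*a_j$.

Now let $k\to\infty$. The left side of (2) tends to $\|f\|_{\rm fin}$ by Lemma 4. Each number $\|\varphi_k*a_j\|_{\rm fin}$ is at most $1$ by Lemma 3, and tends to $0$ by Lemma 4(b). By dominated convergence, the right side of (2) tends to $\sum_j|\lambda_j|$.

Thus $\|f\|_{\rm fin}\le\sum_j|\lambda_j|$. Take the infimum over all decompositions. ∎

**Proof of Corollary 2.** For $f\in F$, linearity and Theorem 1 give
$$
\|Tf\|_Y\le A\|f\|_{\rm fin}=A\|f\|_{\rm at}.
$$
The constant cannot be lowered, since $\|a\|_{\rm at}\le1$ for every atom.

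It remains to check that $F$ is dense in $H^1$. For $q<\infty$ this is clear, because $F$ contains every atom. For $q=\infty$, let $a$ be an atom. Then $\varphi_t*a\in F$, and Lemma 4(a) with exponent $2$ shows that $\varphi_t*a\to a$ as $t\to0$ in the atomic norm for exponent $2$. That norm is equivalent to the one for exponent $\infty$ [CW]. So the closure of $F$ contains every atom, and hence all of $H^1$. ∎

## 3. The case $p<1$

Let $0<p<1$ and $1\le q\le\infty$. Fix an integer $s\ge\lfloor n(1/p-1)\rfloor$, so that
$$
\gamma=s+1+n-n/p>0 .
$$
In this section an *atom* is a function $a$ supported in a ball $B$, with $\|a\|_q\le|B|^{1/q-1/p}$ and with vanishing moments of orders $0,\dots,s$. The space $F$ consists of the compactly supported $L^q$ functions with these vanishing moments, continuous if $q=\infty$.

For $f\in F$, let $[f]$ be the infimum of $\sum|\lambda_j|^p$ over finite decompositions into atoms belonging to $F$. This functional is subadditive and $p$-homogeneous. In place of (1) we have
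$$
[g]\le\big(|B|^{1/p-1/q}\|g\|_q\big)^p\qquad\text{for }g\in F\text{ supported in }B. \tag{3}
$$

The following is the norm equivalence sketched in [MSV, Remark 3.3].

**Theorem 5.** *If $f\in F$ and $f=\sum_j\lambda_ja_j$ in the sense of distributions, where the $a_j$ are atoms, then*
$$
[f]\le C\sum_j|\lambda_j|^p,\qquad C=C(n,p,q,s).
$$

*Proof.* Assume $\sum_j|\lambda_j|^p<\infty$. Choose a smooth $\varphi$ supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,s$. Then $\psi_k=\varphi_{1/k}-\varphi_k$ belongs to $F$.

*Step 1: single atoms.* If $a$ is an atom of radius $r$, then
$$
\varphi_t*a=C\min(1,r/t)^\gamma\, b\quad\text{for an atom }b\in F\text{ of radius }r+t. \tag{4}
$$
The support, moment and continuity conditions are clear. For $t\le r$, the size condition follows from Young's inequality. For $t>r$, subtract from $\varphi_t(x-\cdot)$ its Taylor polynomial of degree $s$ at the centre of the ball of $a$. This gives
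$$
\|\varphi_t*a\|_\infty\le Ct^{-n-s-1}r^{s+1}\|a\|_1\le C(r/t)^\gamma t^{-n/p},
$$
which proves (4).

By (4), $[\psi_k*a]\le C$ for all $k$ and all atoms $a$. Also, for $g\in F$ we have $[g-\varphi_t*g]\to0$ as $t\to0$ by (3), and $[\varphi_t*g]\to0$ as $t\to\infty$ by (4). Hence $[g-\psi_k*g]\to0$.

*Step 2: a substitute for the $L^1$ norm.* We use the Wiener amalgam quantity
$$
W(u)=\sum_Q\|u\mathbf 1_Q\|_1^p,
$$
where $Q$ runs over the unit lattice cubes. Let $u\in L^1$ have compact support. Each function $\psi_k*(u\mathbf 1_Q)$ belongs to $F$ and is supported in a ball of radius $k+\sqrt n$, and only finitely many of them are nonzero. So (3) and Young's inequality give
$$
[\psi_k*u]\le C_kW(u). \tag{5}
$$
The ball of an atom $b$ of radius $r\ge t$ meets at most $C(1+r)^n$ of the cubes. By Hölder's inequality,
$$
W(b)\le C(1+r)^{n(1-p)}\|b\|_1^p\le C(1+1/t)^{n(1-p)}. \tag{6}
$$

*Step 3: conclusion.* Fix $t>0$ and let $g=\varphi_t*f$. By distributional convergence and (4),
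$$
g=\sum_j\lambda_j\,\varphi_t*a_j=\sum_j\nu_jb_j\quad\text{pointwise},
$$
where $|\nu_j|\le C|\lambda_j|$ and the $b_j$ are atoms of radius at least $t$. The remainder $r_N=g-\sum_{j\le N}\nu_jb_j$ has compact support. By (6),
$$
W(r_N)\le\sum_{j>N}|\nu_j|^pW(b_j)\longrightarrow0 .
$$
Step 1 and (5) give
$$
[\psi_k*g]\le C\sum_j|\lambda_j|^p+C_kW(r_N),
$$
with $C$ independent of $N$, $k$ and $t$. Let $N\to\infty$, then $k\to\infty$, and finally $t\to0$. ∎

## 4. Spaces of homogeneous type

We return to $p=1$ and $1<q\le\infty$. Let $(M,\rho,\mu)$ be a space of homogeneous type, with $\mu$ a Borel measure and $\mu(M)=\infty$. Define atoms, $F$ and the two norms as in Section 1, with $\mu$ in place of Lebesgue measure and bounded support in place of compact support.

**Theorem 6.** *There is a constant $C$ such that $\|f\|_{\rm fin}\le C\|f\|_{\rm at}$ for every $f\in F$ if $q<\infty$, and for every uniformly continuous $f\in F$ if $q=\infty$.*

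For $q<\infty$, density then gives [MSV, Theorem 4.1], with any Banach space as target. Compare [MM], where such estimates are proved by duality.

*Proof.* By [MS], $\rho$ is comparable to a positive power of a metric $d$. By doubling, atoms for $\rho$ and atoms for $d$ are bounded multiples of one another. We may therefore work with open $d$-balls. Let $D$ be their doubling constant, and fix $o\in M$.

*Averaging operators.* For $t>0$, choose a maximal set $\{x_i\}$ with $x_1=o$ and mutual distances at least $t$. By doubling, every ball contains only finitely many $x_i$. Put
$$
\eta_i(x)=\Big(\frac t2+\min_jd(x,x_j)-d(x,x_i)\Big)_+,\qquad
\theta_i=\frac{\eta_i}{\sum_j\eta_j}.
$$
The minimum is less than $t$, the denominator is at least $t/2$, and on $B(x_i,t/4)$ only $\eta_i$ is nonzero. So $\{\theta_i\}$ is a continuous partition of unity with
$$
\mathbf 1_{B(x_i,t/4)}\le\theta_i\le\mathbf 1_{B(x_i,2t)}.
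$$
Define
$$
E_tu=\sum_i\theta_i\,\frac{\int u\,\theta_i\,d\mu}{\int\theta_i\,d\mu},\qquad P_k=E_{1/k}-E_k\quad(k\ge1).
$$
The kernel of $E_t$ is nonnegative and symmetric, has integral $1$ in each variable, and vanishes when $d(x,y)\ge4t$. Hence $E_t$ preserves integrals, is a contraction on $L^q$, and enlarges supports by at most $4t$. Also, $E_tu$ is continuous.

If $u\in L^1$ vanishes outside $B(x,t)$, then
$$
\|E_tu\|_\infty\le \frac{D^5\,\|u\|_1}{\mu(B(x,5t))}. \tag{7}
$$
Indeed, every index $i$ that contributes has $B(x,5t)\subset B(x_i,8t)$, and therefore $\mu(B(x,5t))\le D^5\int\theta_i\,d\mu$.

We need three properties of $P_k$.

(i) *For every atom $a$, $\|P_ka\|_{\rm fin}\le2D^5$.*

Let $B(x,r)$ be the ball of $a$. Then $E_ta$ vanishes outside $B(x,5\max(r,t))$. Apply (1), using (7) if $r\le t$ and $L^q$-contractivity if $r>t$. In both cases $\|E_ta\|_{\rm fin}\le D^5$.

(ii) *For $u\in L^1$ with bounded support, $\|P_ku\|_{\rm fin}\le C_k\|u\|_1$.*

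After cutting $u$ into finitely many disjoint pieces, we may assume that it vanishes outside a ball $B(x,1/k)$. Then $P_ku$ has integral zero and vanishes outside $B(x,5k)$. By (1) and (7),
$$
\|P_ku\|_{\rm fin}\le2D^5\,\frac{\mu(B(x,5k))}{\mu(B(x,5/k))}\,\|u\|_1 .
$$
By doubling, the ratio is bounded independently of $x$.

(iii) *For $f$ as in the theorem, $\|f-P_kf\|_{\rm fin}\to0$.*

Since $\int f\,d\mu=0$, we have $E_kf=0$ as soon as $f$ vanishes outside $B(o,k/4)$. Next, the functions $E_{1/k}f$ are supported in a fixed ball and tend to $f$ in $L^q$. For uniformly continuous functions this holds because $E_tf(x)$ is an average of $f$ over $B(x,4t)$. For $q<\infty$ it then follows in general, by contractivity and the density in $L^q$ of Lipschitz functions with bounded support. Now apply (1).

Finally, take any atomic decomposition of $f$, with remainders $r_N$ as in Section 2. By (i) and (ii),
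$$
\|P_kf\|_{\rm fin}\le2D^5\sum_j|\lambda_j|+C_k\|r_N\|_1 .
$$
Let $N\to\infty$, and then let $k\to\infty$ using (iii). ∎
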